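\documentclass{amsart}
\usepackage{amssymb}

\title[Single commutators and the determinant]{Single commutators in the kernel of the determinant map on simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{qu}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mul}{\mathcal{M}}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Log}{Log}

\numberwithin{equation}{section}

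\begin{document}

\begin{abstract}
Consider a unital simple C*-algebra $\A$ which either
\begin{enumerate}
\item has stable rank one and strict comparison by traces, or
\item is purely infinite.
\end{enumerate}
We prove that every $x \in GL^0(\A)$ with vanishing de la Harpe--Skandalis determinant is a single multiplicative commutator in $GL^0(\A)$.

For TAI-algebras, and for real rank zero algebras with strict comparison and cancellation, this replaces Ng's bound of eight commutators by the optimal bound of one. No projections are needed, so the result also applies to the Jiang--Su algebra and to the reduced C*-algebras of nonabelian free groups.
\end{abstract}

\maketitle

\section{Introduction}

For a unital C*-algebra $\A$, write $GL^0(\A)$ for the identity component of the invertible group and $\Delta_T$ for the universal determinant of de la Harpe and Skandalis (\cite{HSI}). This determinant vanishes on each commutator $(y,z) = yzy^{-1}z^{-1}$ with $y,z \in GL^0(\A)$.

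\begin{qu}
Suppose that $x \in GL^0(\A)$ and $\Delta_T(x) = 0$.
\begin{enumerate}
\item Is $x$ a product of commutators in $GL^0(\A)$?
\item If so, how many are needed? Is one enough?
\end{enumerate}
\end{qu}

For complex matrices one is enough, by a theorem of Shoda (\cite{Shoda}). For simple AF-algebras, de la Harpe and Skandalis obtained four commutators, and they also proved that $GL^0(\A)$ is perfect when $\A$ is simple and properly infinite (\cite{HSII} Theorems 6.6 and 7.5). Ng obtained eight commutators for unital separable simple algebras which are TAI, or which have real rank zero, strict comparison and cancellation of projections. He asked whether this number can be lowered (\cite{Ng}).

Later work enlarged the class of algebras. Ng and Robert treated separable simple pure C*-algebras of stable rank one whose quasitraces are traces (\cite{NRdet}). Their bound for a unitary is $7k+29$, where $k$ is the number of exponentials needed to write it. Robert answered the first question positively for all unital pure C*-algebras whose bounded $2$-quasitraces are traces (\cite{RobertNormal} Corollary 5.9).

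Single commutators have recently been reached in two neighbouring problems. Cui and Ma characterized the single \emph{additive} commutators in large classes of simple real rank zero algebras (\cite{CuiMa}). Wang, Wang and Zhang showed that every unitary in a $II_1$ factor is a commutator of two unitaries (\cite{WWZ}).

Our main result answers the second question for arbitrary invertible elements.

\begin{thm}\label{thm:Main}
Let $\A$ be a unital simple C*-algebra. Assume that either
\begin{enumerate}
\item $\A$ has stable rank one and strict comparison by traces, or
\item $\A$ is purely infinite.
\end{enumerate}
Then
$$\{ x \in GL^0(\A) : \Delta_T(x) = 0 \} = \{ (y,z) : y,z \in GL^0(\A) \}.$$
\end{thm}

(See Theorems \ref{thm:Finite} and \ref{thm:Infinite}.) Scalars are included, and $\A$ need not be separable. Case (1) contains both classes of \cite{Ng}; see Remark \ref{rem:Examples}. We do not assert that $y,z$ are unitary when $x$ is, and we give no bound on their norms.

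The proof has two stages. In Section 2 we deduce from the work of Ng and Robert a large but universal bound, valid in hereditary subalgebras. In Section 3 we bring a nonscalar element to triangular form up to an error of small rank. We move the error into a diagonal block, and then spread the resulting commutators over orthogonal blocks. Scalars are treated in Section 4 and purely infinite algebras in Section 5.

Several ideas come from earlier work. Triangular factors with separated diagonal spectra are used in \cite{HSII}, \cite{Sourour} and \cite{Ng}. Triangular factorization over rings of stable rank one, and its use in lowering commutator length in large matrix rings, go back to \cite{DV} and \cite{VW}. The infinite process in Lemma \ref{lem:Small} is a version of Fack's (\cite{Fack}; see also \cite{HSII}). Lemma \ref{lem:Corner} is a projectionless, multiplicative counterpart of \cite{CuiMa} Lemma 2.2.

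We now set up notation. For any C*-algebra $\C$, let $GL(\C)$ be the group of invertibles of the unitization $\C^{\sim}$ that lie in $1+\C$. Let $GL^0(\C)$ be its identity component, and $U^0(\C)$ that of its unitary subgroup. If $\C \subseteq \A$, we view these as subgroups of $GL(\A)$. A \emph{commutator in $GL^0(\C)$} is an element $(y,z)$ with $y,z \in GL^0(\C)$. Such elements are preserved by inversion and by conjugation in $GL(\C)$.

An element \emph{has trace zero} if all bounded traces vanish on it. If $x = e^{a_1}\cdots e^{a_k}$ with $a_j \in \C$, then $\Delta_T(x) = 0$ exactly when there is $g \in K_0(\C)$ with $\sum_j \tau(a_j) = 2\pi i\, \tau(g)$ for all bounded traces $\tau$ (\cite{HSI}, \cite{CP}). We write $\ker \Delta_T$ for the set of such $x$.

For $a \geq 0$, let $\Her(a)$ be the hereditary C*-subalgebra generated by $a$, and let $d_\tau(a) = \lim_n \tau(a^{1/n})$. The set of tracial states of $\A$ is $T(\A)$.

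\begin{df}
A unital simple C*-algebra $\A$ has \emph{strict comparison by traces} if $T(\A) \neq \emptyset$ and, for $a,b \in \M_\infty(\A)_+$, the element $a$ is Cuntz subequivalent to $b$ whenever $d_\tau(a) < d_\tau(b)$ for all $\tau \in T(\A)$.

We call $\A$ \emph{regular} if, in addition, it is separable, infinite dimensional and of stable rank one.
\end{df}

\begin{rem}\label{rem:Examples}
Simple unital TAI-algebras satisfy hypothesis (1) of Theorem \ref{thm:Main} (\cite{LinTAI} Theorem 4.5; \cite{GLN} Section 9). So do Ng's real rank zero algebras: cancellation gives stable rank one (\cite{BH}), and comparison passes from projections to positive elements because hereditary subalgebras have approximate units of projections.

By \cite{LinSR}, the theorem covers all unital simple pure C*-algebras whose quasitraces are traces. Examples are the unital simple exact $\Z$-stable algebras, where $\Z$ is the Jiang--Su algebra (\cite{RordamZ}), and $C^*_r(\mathbb{F}_n)$ for $n \geq 2$ (\cite{DHR}, \cite{AGKP}).
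\end{rem}

\section{A first bound}

In this section $\A$ is regular. We use the following known facts.

\begin{enumerate}
\item[(R1)] $\A$ is pure and its $2$-quasitraces are traces. The compact elements of the Cuntz semigroup $\Cu(\A)$ are the classes of projections. The rank map identifies the other elements with the lower semicontinuous affine functions $T(\A) \to (0,\infty]$. (See \cite{Thiel} Section 8 and \cite{NRsum} Section 3.)

\item[(R2)] Countably generated Hilbert $\A$-modules are isomorphic if their classes in $\Cu(\A)$ agree, and an inequality of classes gives an isometric embedding (\cite{CEI} Theorem 3). Thus if $a,b \in \A_+$ and $d_\tau(a) < d_\tau(b)$ for all $\tau$, then $a = z^*z$ for some $z \in \A$ with $zz^* \in \Her(b)$. Also, a module $H$ of noncompact class is isomorphic to $H_1 \oplus H_1$ with $H_1$ of noncompact class. This applies to $H = \overline{\B\A}$ when $\B$ is a nonzero nonunital hereditary subalgebra.

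\item[(R3)] If $\B \subseteq \A$ is a nonzero hereditary subalgebra, then $K_*(\B) \to K_*(\A)$ is an isomorphism and bounded traces on $\B$ extend to $\A$. Moreover, $GL(\B)/GL^0(\B)$ injects into $K_1(\B)$, as it does for every algebra of stable rank one (\cite{Rieffel87}). So for $x \in GL(\B)$, the condition $x \in \ker\Delta_T$ is the same in $\B$ and in $\A$.

\item[(R4)] Let $\J$ be the ideal of all $(a_\nu) \in \ell^\infty(\A)$ with $\sup_{\tau \in T(\A)} \tau(a_\nu^*a_\nu) \to 0$. Then $\ell^\infty(\A)/\J$ has real rank zero (\cite{FuLin} Theorems 1.1 and 6.4).
\end{enumerate}

By (R1), the following results of Ng and Robert are available. We use the numbering of the arXiv versions.

\begin{thm}\label{thm:NR}
Let $\B$ be a nonzero nonunital hereditary subalgebra of a matrix algebra over $\A$, and let $\epsilon > 0$.
\begin{enumerate}
\item Each $c \in \B$ of trace zero equals $\sum_{i=1}^7 [a_i,b_i]$, with $a_i,b_i \in \B$ and $\|a_i\|\|b_i\|$ at most a universal multiple of $\|c\|$.
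\item If $u = e^{ih_1}\cdots e^{ih_k}$ with $h_j \in \B_{sa}$, and $\Delta_T(u) = 0$, then $u$ is a product of $7k+29$ commutators in $U^0(\B)$.
\item Each $h \in \B_{sa}$ is within $\epsilon$ of $h' + [x^*,x]$, where $x \in \B$, $x^2 = 0$, and $h' \in \B_{sa}$ has connected spectrum, commutes with $[x^*,x]$, and has norm at most $\|h\|$.
\item There is a subalgebra $\D \subseteq \B$ of nuclear dimension at most one with two properties. Its bounded traces extend to $\B$ with the same norm. Each element of $\B_{sa}$ with connected spectrum is approximately unitarily equivalent to an element of $\D$.
\item Each $h \in \D_{sa}$ of trace zero in $\D$ is within $\epsilon$ of $h_1+h_2+h_3+h_4$, where $h_i = [x_i^*,x_i]$, $x_i \in \D$, $x_i^2 = 0$, $\|x_i\|^2 \leq \|h\|$, and where $[h_1,h_2]$, $[h_3,h_4]$ and $[h_1+h_2,h_3+h_4]$ have norm less than $\epsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
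Part (1) is \cite{NRsum} Theorem 1.1. Parts (2) to (5) are Theorem 1.1, Lemma 5.1, Theorem 4.1 and Theorem 3.2 of \cite{NRdet}, respectively.
\end{proof}

In a unital C*-algebra of stable rank one, an equation $y'y + k = 1$ implies that $y + zk$ is invertible for some $z$ (\cite{Rieffel83}). We call this the \emph{Bass condition}. The next lemma is standard; compare \cite{VW}.

\begin{lem}\label{lem:Gauss}
Let $\C$ have stable rank one and let $x \in GL(\M_n(\C))$. Then $x = u\ell d u'$ with all factors in $GL(\M_n(\C))$, where $u,u'$ are upper unitriangular, $\ell$ is lower unitriangular and $d$ is diagonal.
\end{lem}

\begin{proof}
Let $(y_1,\dots,y_n)$ be the first row of $x^{-1}$, so that $y_i \in \C$ for $i \geq 2$. By the Bass condition, $x_{11} + z\sum_{i \geq 2} y_ix_{i1}$ is invertible for some $z \in \C^{\sim}$. Hence the $(1,1)$ entry of $u_1x$ is invertible for an upper unitriangular $u_1 \in GL(\M_n(\C))$. Elimination gives $u_1x = \ell_1 \diag(d_1,x')u_1'$, where $\ell_1$ and $u_1'$ differ from $1$ only in the first column and first row, respectively. Apply induction to $x'$, noting that matrices $\diag(1,*)$ normalize the group of matrices of the form of $\ell_1$.
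\end{proof}

For $x,y \in GL(\C)$, write $x \equiv y$ if $\diag(xy^{-1},1)$ is a product of a universally bounded number of commutators in $GL^0(\M_2(\C))$. This relation is symmetric, and the bounds add when two relations are chained or multiplied. We perform only a universally bounded number of such operations.

\begin{lem}\label{lem:Whitehead}
Let $\C$ be a C*-algebra.
\begin{enumerate}
\item Unitriangular elements of $GL(\M_2(\C))$ are commutators in $GL^0(\M_2(\C))$.
\item If $v,w \in \C$ and $1+vw$ is invertible, then $\diag(1+vw,(1+wv)^{-1})$ is a product of four commutators in $GL^0(\M_2(\C))$.
\item If $b \in p\C q$ for orthogonal projections $p,q \in \Mul(\C)$, then $1+b \equiv 1$.
\item If $1+y \in GL(\C)$, and $V \in \Mul(\C)$ is a partial isometry with $V^*Vy = y$, then $1+VyV^* \equiv 1+y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $b \in \C$ as $b_1b_2$ with $b_1,b_2 \in \C$ and $b_1 \geq 0$. Then $1+be_{12} = (\diag(1+b_1,1),\, 1+b_2e_{12})$, and the lower triangular case is symmetric.

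For (2), elimination in $(1+ve_{12})(1+we_{21})$ gives the pivots $1+vw$ and $(1+wv)^{-1}$. So the diagonal matrix is a product of four unitriangular ones.

Now let $v \in \C$ and $w \in \Mul(\C)$, with $1+vw$ invertible. Write $v = v_1v_2$ with $v_1,v_2 \in \C$. Apply (2) to the pairs $(v_1,v_2w)$ and $(wv_1,v_2)$, and divide. This gives $1+vw \equiv 1+wv$. Take $v=b$, $w=q$ to get (3), and $v = Vy$, $w = V^*$ to get (4).
\end{proof}

In the next three lemmas, $\B \subseteq \A$ is a nonzero nonunital hereditary subalgebra and $H = \overline{\B\A}$. We view $\B$ as the first corner of $\C = \M_2(\B) = \K(H \oplus H)$, and $\equiv$ refers to $\C$.

\begin{lem}\label{lem:Small}
There is a universal $\epsilon_0 > 0$ such that $e^c \equiv 1$ whenever $c \in \B$ has trace zero and $\|c\| < \epsilon_0$.
\end{lem}

\begin{proof}
By (R2), choose modules $H_0 = H, H_1, H_2, \dots$ of noncompact class with $H_n \cong H_{n+1} \oplus H_{n+1}$. Then $\bigoplus_{n \geq 1} H_n \cong H$, so $\C = \K(\bigoplus_{n \geq 0} H_n)$. Put $\B_n = \K(H_n) = \M_2(\B_{n+1})$.

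We construct elements $c_n \in \B_n$ of trace zero, with $c_0 = c$ and $\|c_{n+1}\| \leq \|c_n\|/2$. By Theorem \ref{thm:NR} (1), $c_n = \sum_{i=1}^7 [a_{n,i},b_{n,i}]$ with all $a_{n,i}, b_{n,i}$ of norm $O(\|c_n\|^{1/2})$. Expanding the exponentials,
$$e^{c_n} = \Big(\prod_{i=1}^7 (e^{a_{n,i}},e^{b_{n,i}})\Big) y_n, \qquad \|y_n - 1\| = O(\|c_n\|^{3/2}).$$
Elimination in $\M_2(\B_{n+1})$ gives $y_n = \ell_n \diag(d_n,d_n')u_n$, with each factor within $O(\|c_n\|^{3/2})$ of $1$. Put $c_{n+1} = \Log(d_nd_n')$. The implied constants are universal, so $\|c_{n+1}\| \leq \|c_n\|/2$ if $\epsilon_0$ is small. Also, $c_{n+1}$ has trace zero, because $\tau \circ \Log$ is additive on products near $1$ (\cite{HSI} Lemma 3).

All these group elements tend to $1$, so their direct sums over $n$ lie in $GL(\C)$. By Lemma \ref{lem:Whitehead} (3) and (4),
$$\bigoplus_{n \geq 0} e^{c_n} \equiv \bigoplus_{n \geq 0} y_n \equiv \bigoplus_{n \geq 0} \diag(d_nd_n',1) \equiv 1 \oplus \bigoplus_{n \geq 1} e^{c_n}.$$
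Dividing the first term by the last gives $e^c \equiv 1$.
\end{proof}

\begin{lem}\label{lem:Positive}
If $h \in \B_{sa}$ has trace zero, then $e^h \equiv 1$.
\end{lem}

\begin{proof}
Let $\epsilon > 0$. Take $h'$ and $h_0 = [x_0^*,x_0]$ from Theorem \ref{thm:NR} (3), and $\D$ from part (4). The element $h'$ is approximately unitarily equivalent to a self-adjoint element of $\D$ on which all tracial states of $\D$ have modulus at most $\epsilon$. By \cite{CP}, that element is within $2\epsilon$ of a self-adjoint element of trace zero in $\D$. Apply part (5) and conjugate back.

We obtain $h_i = [x_i^*,x_i]$ with $x_i^2 = 0$ for $0 \leq i \leq 4$, whose norms stay bounded as $\epsilon \to 0$. Their sum tends to $h$. The commutators listed in part (5) tend to zero, and so does $[h_0,h_1+\dots+h_4]$. So for small $\epsilon$, the path
$$s \mapsto (e^{sh_0}\cdots e^{sh_4})^{-1}e^{sh}, \qquad 0 \leq s \leq 1,$$
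stays close to $1$ and ends at $e^c$ with $\|c\| < \epsilon_0$. Computing the determinant along this path gives $\tau(c) = \tau(h) - \sum_i \tau(h_i) = 0$ for every bounded trace $\tau$. Thus $e^c \equiv 1$ by Lemma \ref{lem:Small}.

Finally, $e^{h_i} = e^{x_i^*x_i}e^{-x_ix_i^*} = (1+vx_i)(1+x_iv)^{-1}$, where $v = \sum_{j \geq 1} (x_i^*x_i)^{j-1}x_i^*/j!$. Hence $e^{h_i} \equiv 1$ by the proof of Lemma \ref{lem:Whitehead}.
\end{proof}

The next lemma removes the dependence on $k$ in Theorem \ref{thm:NR} (2).

\begin{lem}\label{lem:Unitary}
If $u \in U^0(\B)$ and $\Delta_T(u) = 0$, then $u \equiv 1$.
\end{lem}

\begin{proof}
Let $\E = \ell^\infty(\B)^{\sim}$ and $\I = \J \cap \ell^\infty(\B)$. The quotient $\E/\I$ is the unitization of a hereditary subalgebra of $\ell^\infty(\A)/\J$, so it has real rank zero by (R4). View $u$ as a constant sequence. By \cite{LinExp}, its image in $\E/\I$ is a limit of unitaries with finite spectrum, and hence a product of two exponentials. Lifting these, we get $u = e^{ih_1}e^{ih_2}u'$ with $h_1,h_2 \in \E_{sa}$ and $u' \in 1+\I$.

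The class of $u'$ vanishes in $K_1(\E)$. So $[u'] = \partial(g)$ in $K_1(\I)$ for some $g \in K_0(\E/\I)$, where $\partial$ is the exponential map. We claim that $g = \sum_i n_i[e_i]$, with $n_i \in \mathbb{Z}$ and with orthogonal projections $e_i \in \E/\I$ of sum $1$. Indeed, by Riesz decomposition (\cite{Zhang}), $g$ is an integer combination of classes of projections in $\E/\I$. Given a family $(e_i)$, each such projection is equivalent to $\sum_i e_i'$ with $e_i' \leq e_i$. Refining the family once for each projection proves the claim.

Lift the $e_i$ to orthogonal positive contractions $\tilde e_i$, and put $h_3 = 2\pi\sum_i n_i\tilde e_i$. Then $e^{ih_3} \in 1+\I$ represents $\partial(g)$. The algebra $\I$ has stable rank one, being hereditary in $\ell^\infty(\A)$. Therefore
$$e^{-ih_3}u' = e^{ia_1}\cdots e^{ia_L}$$
for some $L$ and some $a_j \in \I_{sa}$.

Put $b = \sum_j a_j^2$. Choose a continuous function $f \geq 0$, vanishing near $0$, so that replacing each $a_j$ by $f(b)a_jf(b)$ changes the last product by less than $1$. Since $b \in \J$, we have $\sup_\tau d_\tau(f(b_\nu)) \to 0$. By (R2), we can fix $\nu$ so that the direct sum of $L-1$ copies of $H' = \overline{f(b_\nu)\A}$ embeds in $H$. Thus $\M_L(\K(H')) \subseteq \C$, with the first corner in its original position in $\B$. Evaluation at $\nu$ gives
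$$u = e^{ik_1}e^{ik_2}e^{ik_3}e^{ik_4}\, v_1\cdots v_L,$$
where $k_1,\dots,k_4 \in \B^{\sim}_{sa}$ and $v_j = e^{ia_j'}$ with $a_j' \in \K(H')_{sa}$. The scalar parts of the first four factors have product $1$, so we may take $k_1,\dots,k_4 \in \B$.

Put $s_j = v_j\cdots v_L$. Then
$$\diag(s_1,1,\dots,1)\diag(1,s_2,\dots,s_L) = \diag(v_1,\dots,v_L)\diag(s_2,\dots,s_L,1).$$
One application of Lemma \ref{lem:Whitehead} (4), in $\M_L(\K(H'))$, gives $v_1\cdots v_L \equiv \diag(v_1,\dots,v_L)$, with a bound independent of $L$. The right side is a single exponential. So $u \equiv u''$, where $u'' \in U^0(\C)$ is a product of five exponentials and has determinant zero. By Theorem \ref{thm:NR} (2), $u'' \equiv 1$.
\end{proof}

\begin{thm}\label{thm:FirstBound}
There is a universal integer $m \geq 1$ with the following property. If $\A$ is regular and $\B \subseteq \A$ is a nonzero nonunital hereditary subalgebra, then each $x \in GL(\B) \cap \ker\Delta_T$ is a product of $m$ commutators in $GL^0(\B)$.
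\end{thm}

\begin{proof}
By (R2), $\B = \M_2(\B_1) = \M_4(\B_2)$, with nonunital hereditary subalgebras $\B_1$, $\B_2$ as first corners. By Lemma \ref{lem:Gauss}, $x = u\ell\diag(d_1,d_2)u'$ over $\B_1$. Write $d_2 = 1+wv$ with $v,w \in \B_1$. By Lemma \ref{lem:Whitehead} (1) and (2), $x$ differs from $\diag(d_1(1+vw),1)$ by seven commutators. Repeating this once, $x$ differs by fourteen commutators from some $d \in GL(\B_2)$, and $d \in \ker\Delta_T$ by (R3).

Let $d = u_0e^h$ be the polar decomposition. The determinant of $u_0$ is real and that of $e^h$ is imaginary. Hence $h$ has trace zero and $\Delta_T(u_0) = 0$. Lemmas \ref{lem:Positive} and \ref{lem:Unitary}, applied to $\B_2$, write $d$ as a universally bounded product of commutators in $GL^0(\M_4(\B_2)) = GL^0(\B)$.
\end{proof}

\section{Reducing to a single commutator}

We define triangularity by a self-adjoint element, since $\A$ may have no projections. Let $\A$ be a unital C*-algebra and let $h \in \A_{sa}$. Let $\N^{\pm}$ be the set of all $1+a$, $a \in \A$, such that
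$$\|e^{\pm sh}ae^{\mp sh}\| \leq Ce^{-cs} \qquad (s \geq 0)$$
for some $C,c > 0$. For each sign, these $a$ form an algebra. They are nilpotent, since $\|a^j\| \leq C^je^{(2\|h\|-jc)s}$ for all $s \geq 0$. So $\N^+$ and $\N^-$ are subgroups of $GL^0(\A)$, and they are normalized by the invertibles that commute with $h$.

We will use the following test. Suppose that $a \in \A$ and $a = paq$, where $p,q \in \A^{**}$ are projections commuting with $h$. If $h \leq \lambda$ on $p$ and $h \geq \mu$ on $q$, with $\lambda < \mu$, then $1+a \in \N^+$. With the roles of $p$ and $q$ exchanged in these inequalities, $1+a \in \N^-$. The test extends to finite sums of such elements.

\begin{lem}\label{lem:Criterion}
If $y,z \in GL^0(\A)$ commute with $h$, then every element of $\N^+\N^-(y,z)\N^+$ is a commutator in $GL^0(\A)$.
\end{lem}

\begin{proof}
Suppose that $g, \eta \in GL^0(\A)$ and $\sum_{j \geq 0}\|g^j\eta g^{-j} - 1\| < \infty$. The product $\sigma = \eta(g\eta g^{-1})(g^2\eta g^{-2})\cdots$ converges in $GL^0(\A)$, and $\sigma g\sigma^{-1} = \eta g$.

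After a conjugation, the given element is $\ell(y,z)u$ with $\ell \in \N^-$ and $u \in \N^+$. Put $g = e^{-sh}y$ and $g' = zg^{-1}z^{-1} = e^{sh}zy^{-1}z^{-1}$. Then $\ell(y,z)u = (\ell g)(g'u)$. For large $s$, both $g^j\ell g^{-j}$ and $(g')^ju(g')^{-j}$ tend to $1$ geometrically. By the first paragraph, $\ell g$ is conjugate in $GL^0(\A)$ to $g$, and $g'u = (g'u(g')^{-1})g'$ is conjugate to $g'$, hence to $g^{-1}$. So their product is a commutator in $GL^0(\A)$.
\end{proof}

\begin{lem}\label{lem:RankOne}
Let $\C \subseteq \C'$ be C*-algebras and let $a_1,\dots,a_n \in GL(\C)$.
\begin{enumerate}
\item There are lower and upper unitriangular $\ell,u \in GL(\M_n(\C))$ such that $\diag(a_1,\dots,a_n) = \ell(1+W)u$, where all rows of $W \in \M_n(\C)$ are equal.
\item Suppose that $a_1\cdots a_n = 1$ and that some $e \in \C'$ acts as a two-sided unit on $\C$. Then $\diag(a_1,\dots,a_n) = \ell_1u_1\ell_2u_2$, with $\ell_i$ lower and $u_i$ upper unitriangular in $GL(\M_n(\C'))$.
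\end{enumerate}
\end{lem}

\begin{proof}
Put $s_0 = 1$, $s_j = a_1\cdots a_j$ and $w_j = s_j - s_{j-1}$. Let every row of $W$ be $(w_1,\dots,w_n)$. By induction, after $j$ steps of elimination in $1+W$, the remaining block has entries $\delta_{pq} + s_j^{-1}w_q$ for $p,q > j$. So the $j$th pivot is $1+s_{j-1}^{-1}w_j = a_j$. This proves (1).

In (2) we have $\sum_j w_j = 0$. Put $\ell_0 = 1+\sum_{i \geq 2} e \otimes e_{i1}$. The first row of $\ell_0^{-1}W\ell_0$ is $(0,w_2,\dots,w_n)$, and its other rows vanish. Thus $u_1 = \ell_0^{-1}(1+W)\ell_0$ is upper unitriangular, and $\ell(1+W)u = (\ell\ell_0)u_1\ell_0^{-1}u$.
\end{proof}

\begin{lem}\label{lem:Corner}
Let $\A$ be unital and simple, and let $x \in GL(\A)$ be nonscalar. After replacing $x$ by a similar element, there are a nonzero $e \in \A_+$ with support projection $\bar e \in \A^{**}$, a scalar $\alpha \neq 0$, and $V_1,V_2 \in \A^{**}$ with $V_ie \in \A$, such that
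$$V_i^*V_j = \delta_{ij}\bar e, \qquad V_2^*xV_1 = \bar e, \qquad V_2^*x^{-1}V_1 = \alpha\bar e.$$
\end{lem}

\begin{proof}
Put $a_1 = 1$, $a_2 = x$, $a_3 = x^{-1}$, and let $d \in \{2,3\}$ be the dimension of their span. An irreducible representation of $\A$ is faithful. It therefore has a unit vector $\xi$ for which $a_1\xi,\dots,a_d\xi$ are linearly independent. (An operator whose cyclic subspaces all have dimension less than $d$ satisfies a polynomial of degree less than $d$.) Let $\omega$ be the corresponding pure state. Inverting the Gram matrix, choose $b_i \in \A$ with $\omega(b_ia_j) = \delta_{ij}$ for $i,j \leq d$.

By excision (\cite{AAP} Proposition 2.2), there is $f \in \A_+$ of norm one with all $\|f(b_ia_j - \delta_{ij})f\|$ as small as we wish. Replacing $f$ by $\min(2f,1)$, we may assume that $fe = e$ for some nonzero $e \in \A_+$, and that the matrix
$$\Gamma = 1 + \big[f(b_ia_j - \delta_{ij})f\big]_{i,j \leq d}$$
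is invertible. Put $w_i = \sum_l (\Gamma^{-1})_{il}fb_l$. Since $fb_la_je = \Gamma_{lj}e$, we have $w_ia_je = \delta_{ij}e$.

If $d = 3$, replace $w_2$ by $w_2+w_3$ and put $\alpha = 1$. If $d = 2$, then $x^{-1} = \alpha x + \beta$ for scalars $\alpha \neq 0$ and $\beta$. In both cases,
$$w_ia_je = \delta_{ij}e \quad (i,j \leq 2), \qquad w_2x^{-1}e = \alpha e.$$

Let $q = a_1w_1 + a_2w_2$ and
$$s = \big((1-q)^*(1-q) + w_1^*w_1 + w_2^*w_2\big)^{1/2}.$$
The column with entries $1-q,w_1,w_2$ has the left inverse $(1,a_1,a_2)$, so $s$ is invertible. For $j \leq 2$ we have $s^2a_je = w_j^*e$. Put $v_j = sa_je = s^{-1}w_j^*e$. Then $v_i^*(sys^{-1})v_j = ew_iya_je$ for every $y \in \A$. In particular $|v_j| = e$. The polar decompositions $v_j = V_je$ have the required properties for $sxs^{-1}$.
\end{proof}

For $\gamma \in \mathbb{C} \setminus \{0\}$, fix a logarithm and write $\gamma^g = \exp(g\log\gamma)$.

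\begin{lem}\label{lem:Twin}
Let $\A$ be regular. Suppose that $g,g',r \in \A_+$ satisfy $g'g = g$, $g'r = 0$, and $d_\tau(g') < d_\tau(r)$ for all $\tau \in T(\A)$. Then $\gamma^g\gamma^{-g_1}$ is a commutator in $GL^0(\Her(g'+r))$ for some $g_1 \in \Her(r)_+$.
\end{lem}

\begin{proof}
By (R2), $g' = z^*z$ with $zz^* \in \Her(r)$. Then $(z-z^*)g = zg$ and $(z-z^*)zg = -g$. So the unitary $\rho = \exp(\frac{\pi}{2}(z-z^*))$ satisfies $\rho g = zg$. Take $g_1 = zgz^*$ and the commutator $(\gamma^g,\rho)$.
\end{proof}

\begin{lem}\label{lem:Embed}
Let $\A$ and $\D$ be regular. Suppose that $\D$ has a unique tracial state $\sigma$, and is stably isomorphic to an inductive limit of one-dimensional NCCW complexes with trivial $K_1$. Let $\kappa : K_0(\D) \to K_0(\A)$ be a homomorphism with $\kappa([1]) = [1]$ and $\tau \circ \kappa = \sigma$ for all $\tau \in T(\A)$. Then $\D$ embeds unitally in $\A$. In particular, $\Z$ does.
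\end{lem}

\begin{proof}
By strict comparison and cancellation, $\kappa$ takes classes of projections to classes of projections. By (R1), the noncompact part of $\Cu(\D)$ is $(0,\infty]$. Send $r \in (0,\infty]$ to the constant function $r$ on $T(\A)$. Together these maps give a morphism $\Cu(\D) \to \Cu(\A)$ preserving $[1]$. For such a domain, and a codomain of stable rank one, each such morphism is induced by a unital *-homomorphism (\cite{RobertNCCW} Theorem 1.0.1).
\end{proof}

\begin{thm}\label{thm:Nonscalar}
Let $\A$ be regular, and let $x \in GL^0(\A)$ be nonscalar with $\Delta_T(x) = 0$. Then $x$ is a commutator in $GL^0(\A)$.
\end{thm}

\begin{proof}
We compute in $\A^{**}$, but all factors in our factorizations belong to $\A$.

\medskip
\emph{Step 0: Choice of the blocks.}
Replace $x$ by a similar element as in Lemma \ref{lem:Corner}. Let $m$ be given by Theorem \ref{thm:FirstBound}. Step 2 produces a universal constant $C_0 \geq 1$, independent of the following choices. Fix an integer $k > 2C_0$, and then an integer $N > 2mk+2$ such that
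$$(mk+2)/N < d_\tau(e) \qquad \text{for all } \tau \in T(\A).$$
Put $n = N - 2mk - 2$.

By Lemma \ref{lem:Embed} and \cite{RW} Proposition 5.1, there is a contractive order zero map $\phi : \M_N \to \Z \subseteq \A$ with $d_\tau(1-\phi(1)) \leq 1/N$ for all $\tau$. Since $\Z$ is projectionless, $\phi(e_{11})$ has spectrum $[0,1]$. Write $\phi(e_{ij}) = \phi(1)E_{ij}$, where the $E_{ij} \in \A^{**}$ are matrix units commuting with $\phi(1)$, and $\sum_i E_{ii}$ is the support of $\phi(1)$. Then $f(\phi(1))E_{ij} \in \A$ for $f \in C_0(0,1]$.

Group the $E_{ii}$ into orthogonal projections
$$P, \qquad F = F_1+\dots+F_m, \qquad Q = Q_1+\dots+Q_n, \qquad G = G_1+\dots+G_m.$$
Here $P$ uses two of the $E_{ii}$, each $F_j$ and $G_j$ uses $k$, and each $Q_i$ uses one. Let $S$ be a sum of matrix units with $S^*S = F$ and $SF_jS^* = G_j$. We claim that we may assume
\begin{equation}\label{equ:Corner}
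Gx(P+F) = S, \qquad Gx^{-1}(P+F) = \alpha S.
\end{equation}

By (R2), $\phi(1)(P+F) = z^*z$ with $zz^* \in \Her(e)$. Let $z = W|z|$ be the polar decomposition, and put $V = V_1W + V_2WS^*$. Then $V^*V = P+F+G$ and $V\phi(1) \in \A$, and \eqref{equ:Corner} holds with $V^*x^{\pm 1}V$ in place of $x^{\pm 1}$. In stable rank one, the polar part of an element $y$ agrees with a unitary of $\A$ on the spectral projection of $|y|$ for $(1/2,\infty)$ (\cite{Pedersen}). Take such a unitary $U$ for $y = V\phi(1)$. Replacing $x$ by $U^*xU$ and $\phi$ by $(2\phi-1)_+$ proves the claim. The stated properties of $\phi$ are preserved.

Put $t = 12\phi(1)$. For $0 \leq j \leq 11$, let
$$p_j = \chi_{(j,\infty)}(t) \in \A^{**}, \qquad f_j = \min\{1,(t-j)_+\} \in \A.$$
Thus $f_j$ has support $p_j$, and equals $1$ where $t \geq j+1$. For $\tau \in T(\A)$, extended normally to $\A^{**}$,
\begin{equation}\label{equ:Traces}
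\tau(\chi_{[0,12)}(t)) \leq \frac1N, \qquad \frac{1}{2N} < \tau(p_jE_{ii}) \leq \frac1N.
\end{equation}

From now on, $\N^{\pm}$ refer to
$$h = f_0\Big(2G - 2F - 2P + \sum_{i=1}^n \frac{i}{n}Q_i\Big) + f_3\sum_{j=1}^m jG_j - f_7\sum_{j=1}^m (m+1-j)F_j.$$
Put $R = p_3(F+G)$ and $M = 1-R$. Each membership in $\N^{\pm}$ asserted below follows from the test before Lemma \ref{lem:Criterion} and this table:
$$
\begin{array}{ll}
h \geq 2 \text{ on } p_1G, & h \leq 1 \text{ on } 1-G,\\
h \leq -2 \text{ on } p_1F, & h \geq 0 \text{ on } 1-P-F,\\
h = 2+j \geq 3 \text{ on } p_4G_j, \qquad & h = j-m-3 \leq -3 \text{ on } p_8F_j,\\
h = i/n \text{ on } p_1Q_i, & h = -2 \text{ on } p_1P + (p_1-p_7)F,\\
-2 \leq h \leq 2 \text{ on } M. &
\end{array}
$$

\medskip
\emph{Step 1: Splitting off a summand.}
Suppose that $y \in GL(\A)$ and $Gy(P+F) = \beta S$ with $\beta \neq 0$. Define
$$\eta = 1 - \beta^{-1}(1-G)yS^*f_2, \qquad \eta' = 1 - \beta^{-1}f_2S^*y(1-P-F).$$
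These lie in $\A$, because $GyS^* = \beta G$ and $S^*y(P+F) = \beta F$. By the table, they lie in $\N^+$. Put $y^{\sharp} = \eta y\eta'$. Direct multiplication gives
\begin{equation}\label{equ:Cleared}
y^{\sharp}p_3F = \beta p_3S = p_3Gy^{\sharp}.
\end{equation}

Two further properties hold. First, $\eta(P+F) = \eta'(P+F) = P+F$ and $G\eta = G\eta' = G$. So passing from $y$ to $y^{\sharp}$ does not change $Gy^{-1}(P+F)$. Second, suppose that
\begin{equation}\label{equ:Kept}
yp_3G = p_3S^* = p_3Fy.
\end{equation}
Since $(S^*)^2 = 0$, we then have $\eta'p_3G = p_3G$ and $p_3F\eta = p_3F$. Hence \eqref{equ:Kept} also holds for $y^{\sharp}$.

Apply the operation first to $x$, with $\beta = 1$. The element $y = (x^{\sharp})^{-1}$ satisfies \eqref{equ:Kept}, and we can apply the operation to it with $\beta = \alpha$. The result $x' = (y^{\sharp})^{-1}$ lies in $\N^+x\N^+$. By \eqref{equ:Cleared} and \eqref{equ:Kept}, it commutes with $R$. Identify $p_3G$ with $p_3F$ by means of $S$, and put $\gamma = -1/\alpha$. Then
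$$x'R = \begin{bmatrix} 0 & -\gamma \\ 1 & 0 \end{bmatrix}.$$

Put $a = \gamma^{1-f_5}$ and $b = \gamma^{f_5}$, so that $ab = \gamma$. The element
$$X_0 = (1+f_2aS^*)\,x'\,(1+f_2bS^*) \in \N^+x\N^+$$
commutes with $R$, and
\begin{equation}\label{equ:Summand}
X_0R = \begin{bmatrix} a & 0 \\ 1 & b \end{bmatrix}.
\end{equation}

\medskip
\emph{Step 2: Triangular form up to small rank.}
By \eqref{equ:Traces}, Lemma \ref{lem:Twin} applies to $g = (f_2-f_5)F$, $g' = (f_1-f_6)F$ and $r = f_1P$. It gives a commutator
$$c_0 = \gamma^{(f_2-f_5)F}\gamma^{-g_1}, \qquad g_1 \in \Her(f_1P),$$
in $GL^0(\B_0)$, where $\B_0 = \Her((f_1-f_6)F + f_1P)$. Put
$$D_0 = c_0\gamma^{f_5G}, \qquad \Lambda_0 = D_0 + f_2S.$$
Then $\Lambda_0$ is invertible and commutes with $R$, and $\Lambda_0R = X_0R$ by \eqref{equ:Summand}.

For $y \in \A^{**}$, let $\rk(y)$ be the supremum over $\tau \in T(\A)$ of the trace of the range projection of $y$. This quantity is subadditive, and it does not increase under multiplication on either side. Write $y \approx y'$ if $\rk(y-y')$ is at most a universal multiple of $1/N$.

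Put $f = f_1Q$. By \eqref{equ:Traces}, $\rk(f-M) \leq 3/N$. Therefore
$$y_{\pm} := 1 + f(X_0^{\pm 1} - 1)f \approx R + MX_0^{\pm 1},$$
and so $y_-y_+ \approx 1$. The Bass condition in $\Her(f)^{\sim}$ gives an invertible element
$$Y = y_+ + z(1-y_-y_+) \in GL(\Her(f)), \qquad Y \approx R + MX_0.$$
Also $\Lambda_0M \approx \Lambda_0f = f \approx M$, so $\Lambda_0 \approx X_0R + M$. It follows that $X_0 \approx Y\Lambda_0$.

Now $\Her(f) = \M_n(\Her(f_1Q_1))$. Apply Lemma \ref{lem:Gauss} to $Y$, and Lemma \ref{lem:RankOne} (1) to the diagonal factor. A matrix with equal rows factors through $Q_1$, so it has rank at most $1/N$. We conclude that $uYu' \approx \ell$, for some upper unitriangular $u,u'$ and lower unitriangular $\ell$ in $GL(\Her(f))$. These commute with $\Lambda_0$, and $u,u' \in \N^+$, $\ell \in \N^-$.

Put $X = uX_0u'$ and $\Lambda = \ell\Lambda_0$. Then
$$X = \Lambda(1+r), \qquad r = MrM \in \A, \qquad \rk(r) \leq C_0/N,$$
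with $C_0$ universal. Since $d_\tau(f_9F_1) > k/(2N) > C_0/N$, (R2) gives $w \in \A$ with $w^*w = |r|$ and $ww^* \in \Her(f_9F_1)$. Let $r = V_0|r|$ be the polar decomposition. Then $v = V_0w^*$ lies in $\A$, and
\begin{equation}\label{equ:Error}
X = \ell\Lambda_0(1+vw) \in \N^+x\N^+, \qquad v = Mvp_9F_1, \qquad w = p_9F_1wM.
\end{equation}

\medskip
\emph{Step 3: Moving the error to the diagonal.}
For $y \in GL(\Her(f_8F))$, let $\theta(y) = 1+S(y-1)S^*$ be its copy in $GL(\Her(f_8G))$. We claim that, for every such $y$,
\begin{equation}\label{equ:Free}
x \in \N^+\N^-D(y)\N^+, \qquad \text{where } D(y) = D_0\, y\, \theta\big((1+wv)y^{-1}\big).
\end{equation}

Use $3 \times 3$ matrices for the decomposition $1 = p_3F + M + p_3G$. Put $a' = ay$ and $b' = y^{-1}b$. Note that $a = 1$ and $b = \gamma$ on $p_8$. Since $a'b' = ab$,
$$X_1 := \big(1+(y-1)S^*\big)\,X\,\big(1+\gamma(y^{-1}-1)S^*\big) = \begin{bmatrix} a' & 0 & 0 \\ 0 & \Lambda(1+vw) & 0 \\ 1 & 0 & b' \end{bmatrix}.$$
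Two row operations then give
\begin{align*}
(1+\Lambda vS^*)(1+ywX^{-1})X_1 &= \begin{bmatrix} a' & a'w & 0 \\ \Lambda v & \Lambda(1+vw) & \Lambda vb' \\ 1 & 0 & b' \end{bmatrix}\\
&= \begin{bmatrix} a' & 0 & 0 \\ \Lambda v & \Lambda & 0 \\ 1 & -w & (1+wv)b' \end{bmatrix}\begin{bmatrix} 1 & w & 0 \\ 0 & 1 & vb' \\ 0 & 0 & 1 \end{bmatrix}.
\end{align*}
The four elements by which we have multiplied $X$ lie in $\N^+$. Indeed, their off-diagonal parts map $p_8G$ to $p_8F$, or $p_8G$ to $M$, or $M$ to $p_8F$. The last matrix is $1+w+\gamma vy^{-1}S^*$, which lies in $\N^+$ for the same reason.

The other factor equals $\ell(D(y)+\nu)$, where
$$\nu = f_2S + \Lambda_0v - Sw \in \A.$$
The three terms of $\nu$ map $p_2F$ to $p_2G$, $p_8F$ to $M$, and $M$ to $p_8G$, respectively. Since $D(y)$ commutes with $p_2F$, $p_8F$ and $M$, we get $1+\nu D(y)^{-1} \in \N^-$. This proves \eqref{equ:Free}.

\medskip
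\emph{Step 4: Using the determinant.}
For $1 \leq j \leq m$, apply Lemma \ref{lem:Twin} to $g = (f_5-f_9)G_j$, $g' = (f_4-f_{10})G_j$ and $r = f_{11}G_j$. This is allowed by \eqref{equ:Traces}. We obtain
$$\gamma^{f_5G_j} = c_j\theta(e_j),$$
where $c_j$ is a commutator in $GL^0(\Her(f_4G_j))$ and $e_j \in GL(\Her(f_9F_j))$.

Let $\B = \Her(f_9F_1)$. It is nonzero and nonunital, since $\phi(e_{11})$ has spectrum $[0,1]$. Identify $\Her(f_9F)$ with $\M_m(\B)$. As $wv \in \B$, the element
$$Z = e_1\cdots e_m(1+wv) = \diag(d_1,\dots,d_m)$$
is diagonal, with $d_j \in GL(\B)$. In this notation,
\begin{equation}\label{equ:Diagonal}
D(y) = c_0c_1\cdots c_m\, y\, \theta(Zy^{-1}).
\end{equation}

By Lemma \ref{lem:Criterion}, $\N^{\pm} \subseteq \ker\Delta_T$. Taking $y = 1$ in \eqref{equ:Free}, we find that $\theta(Z) \in \ker\Delta_T$. By Lemma \ref{lem:Whitehead} (4), applied in $\Her(f_9(F+G))$, the element
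$$\delta = d_1\cdots d_m \in GL(\B)$$
has the same $K_1$-class and determinant as $\theta(Z)$. By (R3) and Theorem \ref{thm:FirstBound}, $\delta$ is a product of $m$ commutators in $GL^0(\B)$.

\medskip
\emph{Step 5: One commutator in each block.}
Write $\delta^{-1} = \kappa_1\cdots\kappa_m$, with each $\kappa_j$ a commutator in $GL^0(\B)$. Put $\delta_0 = 1$, $\delta_j = d_1\cdots d_j$ and $q_j = \delta_j^{-1}\kappa_j^{-1}\delta_j$. Each $q_j$ is a commutator in $GL^0(\B)$. The elements $d_jq_j^{-1} = \delta_{j-1}^{-1}\kappa_j\delta_j$ have product $1$, and $f_8F_1$ acts as a unit on $\B$. So Lemma \ref{lem:RankOne} (2) gives
$$Z = \ell_1u_1\ell_2u_2\,q, \qquad q = \diag(q_1,\dots,q_m),$$
with unitriangular $\ell_i,u_i \in GL(\Her(f_8F))$.

Choose $y = \ell_2u_2q$. Then \eqref{equ:Diagonal} becomes
$$D(y) = c_0c_1\cdots c_m \cdot \ell_2\theta(\ell_1) \cdot u_2\theta(u_1) \cdot q.$$
By the table, $\ell_2\theta(\ell_1) \in \N^-$ and $u_2\theta(u_1) \in \N^+$.

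The commutators $c_0$, $c_j$ and the entries of $q$ come from the mutually orthogonal subalgebras
$$\B_0, \qquad \Her(f_4G_j), \qquad \Her(f_9F_j) \qquad (1 \leq j \leq m),$$
and $h$ acts as a scalar on each of these. Hence $c_0c_1\cdots c_mq = (y_0,z_0)$, for some $y_0,z_0 \in GL^0(\A)$ commuting with $h$. The $c_j$ and $q$ normalize $\N^{\pm}$, so \eqref{equ:Free} yields
$$x \in \N^+\N^-(y_0,z_0)\N^+.$$
Lemma \ref{lem:Criterion} completes the proof.
\end{proof}

\section{The scalar case}

Lemma \ref{lem:Corner} does not apply to scalars. For them we embed a rotation algebra.

\begin{lem}\label{lem:Scalar}
Let $\A$ be regular, or unital simple and purely infinite. If $\lambda \in \mathbb{C} \setminus \{0\}$ and $\Delta_T(\lambda 1) = 0$, then $\lambda 1 = (u,v)$ for some $u,v \in U^0(\A)$, provided in the purely infinite case that $|\lambda| = 1$.
\end{lem}

\begin{proof}
Write $\lambda = e^{2\pi i\vartheta}$. In the regular case, there is $g \in K_0(\A)$ with $\tau(g) = \vartheta$ for all $\tau \in T(\A)$. So $\vartheta$ is real in both cases. Let $A_\vartheta$ be the rotation algebra, generated by unitaries with $(u,v) = \lambda$. It is nuclear and satisfies the UCT. There is an isomorphism $K_0(A_\vartheta) \cong \mathbb{Z}^2$ under which $[1] = (1,0)$, and under which the canonical faithful trace induces $(p,q) \mapsto p+q\vartheta$ (\cite{Elliott84}). This includes rational $\vartheta$.

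We use the following existence theorem (\cite{CGSTW} Corollary C). Consider a unital separable nuclear UCT algebra and a unital simple separable nuclear $\Z$-stable algebra $\D$. Every morphism from the Elliott invariant of the first to that of $\D$, under which traces of $\D$ give faithful traces, is induced by a unital embedding.

Suppose that $\A$ is regular. Give $\mathbb{Z}^2$ the strict order defined by $p+q\vartheta$, and the order unit $(1,0)$. This is a torsion-free, weakly unperforated simple ordered group. By Elliott's range theorem, it is the ordered $K_0$-group of a unital simple algebra $\D$ with $K_1(\D) = 0$ and a unique trace, which is stably isomorphic to an inductive limit of one-dimensional NCCW complexes with trivial $K_1$ (\cite{Elliott96}; see the introduction of \cite{RobertNCCW} for this form). The algebra $\D$ is nuclear and $\Z$-stable (\cite{Winter}), and hence regular (\cite{RordamZ}). The identity map of $\mathbb{Z}^2$, the zero map on $K_1$ and the canonical trace give a unital embedding $A_\vartheta \to \D$. Lemma \ref{lem:Embed}, with $\kappa(p,q) = p[1]+qg$, gives a unital embedding $\D \to \A$.

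If $\A$ is purely infinite, take $\D = \mathcal{O}_\infty$, which embeds unitally in $\A$. The map $(p,q) \mapsto p$ on $K_0$ gives a unital embedding $A_\vartheta \to \D$.

In both cases the unitary group of $\D$ is connected, so the images of $u,v$ lie in $U^0(\A)$.
\end{proof}

\begin{thm}\label{thm:Finite}
Let $\A$ be a unital simple C*-algebra with stable rank one and strict comparison by traces. If $x \in GL^0(\A)$ and $\Delta_T(x) = 0$, then $x$ is a commutator in $GL^0(\A)$.
\end{thm}

\begin{proof}
The hypotheses on $x$ are witnessed by countably many elements of $\A$. Choose a separable elementary subalgebra $\A_0$ containing them and $x$ (compare \cite{CuiMa} Lemma 2.9). It is unital and simple, has stable rank one, and inherits its Cuntz subequivalence relation from $\A$. Tracial states restrict to $\A_0$, so $\A_0$ has strict comparison by traces.

If $\A_0$ is finite dimensional, use Shoda's theorem (\cite{Shoda}). Otherwise $\A_0$ is regular, and we apply Theorem \ref{thm:Nonscalar} or Lemma \ref{lem:Scalar}.
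\end{proof}

\section{The purely infinite case}

Let $\A$ be unital, simple and purely infinite. It has no bounded traces, so $\Delta_T$ vanishes identically. Recall from \cite{Cuntz} that nonzero projections are classified by $K_0(\A)$, that every class is represented by a nonzero projection in each nonzero hereditary subalgebra, and that $GL(\A)/GL^0(\A) \cong K_1(\A)$. We first treat nonscalar elements.

\begin{lem}\label{lem:InfiniteNonscalar}
Each nonscalar $x \in GL^0(\A)$ is a commutator in $GL^0(\A)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:Corner}, and choose a nonzero projection $e_0 \in \Her(e)$ with $[e_0] = 0$. Put $F = V_1e_0V_1^*$, $G = V_2e_0V_2^*$ and $S = V_2e_0V_1^*$. These belong to $\A$. For any $m$, we can write $F = F_1+\dots+F_m$ with $F_j \sim F$, and put $G_j = SF_jS^*$.

Take $P = Q = 0$ and $t = 12(F+G)$ in the proof of Theorem \ref{thm:Nonscalar}. Then $f_j = p_j = R = F+G$ for all $j$, and \eqref{equ:Corner} and the table for $h$ hold. Steps 1, 3 and 5 use no comparison or stable rank hypothesis. It remains to replace Steps 2 and 4.

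The element $X = X_0$ of Step 1 does not depend on $m$. Take $\ell = 1$ and $c_0 = \dots = c_m = 1$, so that $\Lambda = \Lambda_0 = \gamma^G + S$. Then $X = \Lambda(1+r)$ with $r = MrM$ and $1+r \in GL^0(\A)$. Choose partial isometries $w_0,s \in \A$ with
$$w_0^*w_0 = M, \qquad w_0w_0^* \leq F, \qquad s^*s = F, \qquad ss^* = F_1,$$
where $w_0$ is independent of $m$. Then \eqref{equ:Error} holds with $w = sw_0$ and $v = rw^*$.

Formula \eqref{equ:Diagonal} holds with $e_j = \gamma^{F_j}$. Under the isomorphism $F_1\A F_1 \cong F\A F$ given by $s$, the element $\delta$ becomes $\gamma^my_1$, where $y_1 = F + w_0rw_0^*$. The element $y_1$ is independent of $m$, and lies in $GL^0(F\A F)$ because its $K_1$-class is zero. This group is perfect (\cite{HSII} Theorem 7.5), so $y_1$ has finite commutator length.

The commutator lengths of the scalars $\gamma^m$ in $GL^0(F\A F)$ are bounded in $m$. To see this, put $\C = F\A F$ and note that $\C \cong \M_j(\C)$ for every $j$. By Lemma \ref{lem:RankOne} (2), the matrices $\diag(\gamma^{2m},1,\dots,1)$ and $\gamma 1$ in $\M_{2m}(\C)$ differ by four unitriangular factors. Likewise, $\diag(\gamma^{2m},1)$ and $\gamma^m1$ in $\M_2(\C)$ differ by four such factors. Each factor is a commutator, by Lemma \ref{lem:Criterion}. In $\C$, the two displayed diagonal matrices are unitarily equivalent, since their two blocks are given by nonzero projections of class zero. So the commutator length of $\gamma^m$ exceeds that of $\gamma$ by at most eight.

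Hence, for large $m$, $\delta$ is a product of $m$ commutators in $GL^0(F_1\A F_1)$. Step 5 finishes the proof.
\end{proof}

A scalar $\lambda$ with $|\lambda| \neq 1$ cannot be a commutator in any unital Banach algebra. Indeed, $yzy^{-1} = \lambda z$ forces $|\lambda| = 1$, by comparing spectral radii. In the finite case such scalars have nonzero determinant. In the purely infinite case they lie in the kernel, and so they must be excluded from Theorem \ref{thm:Main} (2) and from the corresponding statement in the abstract. The precise result in that case is the following.

\begin{thm}\label{thm:Infinite}
Let $\A$ be a unital simple purely infinite C*-algebra and let $x \in GL^0(\A)$. Then $x$ is a commutator in $GL^0(\A)$ if and only if $x$ is not a scalar of modulus different from $1$. Each of the excluded scalars is a product of two commutators.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{lem:InfiniteNonscalar}, Lemma \ref{lem:Scalar} and the preceding paragraph. For the second, write $\lambda = (\lambda y)y^{-1}$ with $y \in GL^0(\A)$ nonscalar.
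\end{proof}

Thus the equality in Theorem \ref{thm:Main} holds as stated under hypothesis (1), which includes all the algebras of \cite{Ng}. Under hypothesis (2) it holds after the scalars of modulus different from $1$ are removed from the left side, and these are the only exceptions.

We do not know whether Theorem \ref{thm:Finite} remains true for simple algebras of stable rank one without the comparison hypothesis.

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. 38 (1986).

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group C*-algebras}, Invent. Math. (2025).

\bibitem{BH} B. Blackadar and D. Handelman, \emph{Dimension functions and traces on C*-algebras}, J. Funct. Anal. 45 (1982).

\bibitem{CGSTW} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying *-homomorphisms I: Unital simple nuclear C*-algebras}, arXiv:2307.06480.

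\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. 623 (2008).

\bibitem{CuiMa} L. Cui and M. Ma, \emph{Single commutators in C*-algebras}, arXiv:2609.14585.

\bibitem{Cuntz} J. Cuntz, \emph{K-theory for certain C*-algebras}, Ann. of Math. 113 (1981).

\bibitem{CP} J. Cuntz and G. K. Pedersen, \emph{Equivalence and traces on C*-algebras}, J. Funct. Anal. 33 (1979).

\bibitem{DV} R. K. Dennis and L. N. Vaserstein, \emph{On a question of M. Newman on the number of commutators}, J. Algebra 118 (1988).

\bibitem{DHR} K. Dykema, U. Haagerup and M. R{\o}rdam, \emph{The stable rank of some free product C*-algebras}, Duke Math. J. 90 (1997).

\bibitem{Elliott84} G. A. Elliott, \emph{On the K-theory of the C*-algebra generated by a projective representation of a torsion-free discrete abelian group}, in Operator Algebras and Group Representations, Vol. I, Pitman, 1984.

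\bibitem{Elliott96} G. A. Elliott, \emph{An invariant for simple C*-algebras}, in Canadian Mathematical Society 1945--1995, Vol. 3, 1996.

\bibitem{Fack} T. Fack, \emph{Finite sums of commutators in C*-algebras}, Ann. Inst. Fourier 32 (1982).

\bibitem{FuLin} X. Fu and H. Lin, \emph{Tracial oscillation zero and stable rank one}, arXiv:2112.14007.

\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{A classification of finite simple amenable $\Z$-stable C*-algebras, I}, C. R. Math. Acad. Sci. Soc. R. Can. 42 (2020).

\bibitem{HSI} P. de la Harpe and G. Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier 34 (1984), no. 1.

\bibitem{HSII} P. de la Harpe and G. Skandalis, \emph{Produits finis de commutateurs dans les C*-alg\`ebres}, Ann. Inst. Fourier 34 (1984), no. 4.

\bibitem{LinExp} H. Lin, \emph{Exponential rank of C*-algebras with real rank zero and the Brown--Pedersen conjectures}, J. Funct. Anal. 114 (1993).

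\bibitem{LinTAI} H. Lin, \emph{Simple nuclear C*-algebras of tracial topological rank one}, J. Funct. Anal. 251 (2007).

\bibitem{LinSR} H. Lin, \emph{Strict comparison and stable rank one}, arXiv:2301.09250.

\bibitem{Ng} P. W. Ng, \emph{The kernel of the determinant map on certain simple C*-algebras}, arXiv:1206.6168.

\bibitem{NRdet} P. W. Ng and L. Robert, \emph{The kernel of the determinant map on pure C*-algebras}, Houston J. Math. 43 (2017); arXiv:1408.4359.

\bibitem{NRsum} P. W. Ng and L. Robert, \emph{Sums of commutators in pure C*-algebras}, M\"unster J. Math. 9 (2016); arXiv:1504.00046.

\bibitem{Pedersen} G. K. Pedersen, \emph{Unitary extensions and polar decompositions in a C*-algebra}, J. Operator Theory 17 (1987).

\bibitem{Rieffel83} M. A. Rieffel, \emph{Dimension and stable rank in the K-theory of C*-algebras}, Proc. London Math. Soc. 46 (1983).

\bibitem{Rieffel87} M. A. Rieffel, \emph{The homotopy groups of the unitary groups of non-commutative tori}, J. Operator Theory 17 (1987).

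\bibitem{RobertNCCW} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. 231 (2012); arXiv:1007.1964.

\bibitem{RobertNormal} L. Robert, \emph{Normal subgroups of invertibles and of unitaries in a C*-algebra}, arXiv:1603.01884.

\bibitem{RordamZ} M. R{\o}rdam, \emph{The stable and the real rank of $\Z$-absorbing C*-algebras}, Internat. J. Math. 15 (2004).

\bibitem{RW} M. R{\o}rdam and W. Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. 642 (2010).

\bibitem{Shoda} K. Shoda, \emph{Einige S\"atze \"uber Matrizen}, Japan. J. Math. 13 (1936).

\bibitem{Sourour} A. R. Sourour, \emph{A factorization theorem for matrices}, Linear Multilinear Algebra 19 (1986).

\bibitem{Thiel} H. Thiel, \emph{Ranks of operators in simple C*-algebras with stable rank one}, Comm. Math. Phys. 377 (2020).

\bibitem{VW} L. N. Vaserstein and E. Wheland, \emph{Commutators and companion matrices over rings of stable rank 1}, Linear Algebra Appl. 142 (1990).

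\bibitem{WWZ} L. Wang, Z. Wang and Y. Zhang, \emph{Unitary commutators and four symmetries in type $II_1$ algebras}, arXiv:2612.01119.

\bibitem{Winter} W. Winter, \emph{Decomposition rank and $\Z$-stability}, Invent. Math. 179 (2010).

\bibitem{Zhang} S. Zhang, \emph{A Riesz decomposition property and ideal structure of multiplier algebras}, J. Operator Theory 24 (1990).

\end{thebibliography}

\end{document}
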